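\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\LP}{{\mathcal{LP}^+}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lmesh}{lmesh}

\begin{document}

\title{Infinite log-concavity: Toeplitz minors of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a real sequence $(a_k)$ and an integer $d\ge1$, let $\cL_d(a_k)$ be
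the sequence whose $k$th term is $\det(a_{k+j-i})_{1\le i,j\le d}$.
Infinite log-concavity means that all iterates under $\cL_2$ are
nonnegative.  McNamara and Sagan established this for row $n$ of
Pascal's triangle when $n\le1450$, and Br\"and\'en removed the bound by
showing that $\cL_2$ preserves the class of nonnegative sequences with a
real-rooted generating polynomial.  We prove that every $\cL_d$
preserves this class, as Fisk conjectured in 2008.  Our result is
sharper than the conjecture, and it strengthens Br\"and\'en's theorem
even when $d=2$: a termwise rescaling of $\cL_d$ gives real-rooted
polynomials on the whole class in degree $n$ if and only if it does so on
row $n$ of Pascal's triangle.  The main tool is an extension of the
Grace--Walsh--Szeg\H{o} theorem from uniformly random permutations to
Ewens-distributed ones.  We also obtain an optimal bound for the spacing
of the roots, and versions for Jack polynomials and entire functions.
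\end{abstract}

\section{Introduction}

Consider a sequence $(a_k)=a_0,a_1,\ldots,a_n$ of real numbers, padded
with zeros in both directions, and its generating polynomial
$$
p[a_k]=a_0+a_1x+\cdots+a_nx^n.
$$
For $d\ge1$, define $\cL_d(a_k)=(b_k)$ by
$$
b_k=\det(a_{k+j-i})_{1\le i,j\le d}.
$$
Then $b_0=a_0^d$, $b_n=a_n^d$, and $b_k=0$ outside $0\le k\le n$.  When
$d=2$ we have $b_k=a_k^2-a_{k-1}a_{k+1}$, and a sequence all of whose
iterates under $\cL_2$ are nonnegative is called {\it infinitely
log-concave}.  We write $\cP_n$ for the set of nonnegative sequences
$a_0,\ldots,a_n$ such that $p[a_k]$ is real-rooted.  Throughout, the zero
polynomial counts as real-rooted.

Boros and Moll~\cite{bm} asked for a proof that the binomial coefficients
are infinitely log-concave.  McNamara and Sagan~\cite{ms} gave a
computer-assisted proof for the rows $\binom{n}{k}_{k\ge0}$ with
$n\le1450$.  They also conjectured, as did Stanley and Fisk, that
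$\cL_2(\cP_n)\subseteq\cP_n$.  This was proved by
Br\"and\'en~\cite{bra:iter}, which settled all the rows.  Br\"and\'en and
Chasse~\cite{bc} later treated the columns.  Recently Xie and
Zhang~\cite{xz} proved infinite log-concavity of the Boros--Moll
sequences, again with the help of Br\"and\'en's theorem.

Br\"and\'en's argument rests on an identity for products of two
elementary symmetric functions.  It applies to many quadratic
operators~\cite{bra:iter,gra}, but $\cL_d$ has degree $d$.  Iterating his
theorem does not reach $\cL_3$ either: the $k$th term of $\cL_2^2(a_k)$
is $a_k$ times the $k$th term of $\cL_3(a_k)$, and termwise division need
not preserve real-rootedness.  The following statement is Question~3 of
Fisk~\cite{fis}, and it is posed again as Problem~1 in Br\"and\'en's
survey~\cite{bra:surv}.  To our knowledge it has been open for every
$d\ge3$.

\begin{conj}[Fisk]
\label{fisk:con}
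We have $\cL_d(\cP_n)\subseteq\cP_n$ for all $n$ and $d$.
\end{conj}

We will prove this in a stronger form, in which the rows of Pascal's
triangle are the extreme case.  Let $(t)_k=t(t+1)\cdots(t+k-1)$.  The
image of row $n$ under $\cL_d$ is given by MacMahon's product
\begin{equation}
\label{H}
H_k=\prod_{j=1}^d\frac{(j)_n}{(j)_k\,(j)_{n-k}},\qquad 0\le k\le n,
\end{equation}
a formula which will also drop out of our proof.

\begin{thm}
\label{main}
Let $n,d\ge1$, let $(a_k)\in\cP_n$, and let $(b_k)=\cL_d(a_k)$.
\begin{enumerate}
\item[(a)] The polynomial
$\displaystyle\sum_{k=0}^n\binom nk\frac{b_k}{H_k}\,x^k$ is real-rooted.
\item[(b)] If $c_0,\ldots,c_n$ are real numbers such that
$\sum_kc_kH_kx^k$ is real-rooted, then $\sum_kc_kb_kx^k$ is real-rooted.
\item[(c)] We have $(b_k)\in\cP_n$.  So Conjecture~\ref{fisk:con} is true.
\end{enumerate}
\end{thm}

The hypothesis in (b) cannot be weakened, since it is the conclusion for
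$a_k=\binom nk$.  For $d=2$, part~(c) is Br\"and\'en's theorem, whereas
part~(a) says that even
$$
\sum_{k=0}^n(k+1)!\,(n-k+1)!\,(a_k^2-a_{k-1}a_{k+1})\,x^k
$$
is real-rooted.  The use of $(1+x)^n$ as a test polynomial has a
precedent in~\cite{bra:iter}, where it is shown to suffice for the
operators $\sum_j\alpha_ja_{k-j}a_{k+j}$ with weights independent of $k$.

The next section contains the analytic part of the proof, a minimum
principle for polynomials in three variables.  In Section~\ref{ewens} we
deduce from it that averaging over Ewens-distributed permutations of the
variables preserves stability.  In Section~\ref{toep} we use a theorem of
Killip and Nenciu to build $\cL_d$ out of $d-1$ such averages, which
proves Theorem~\ref{main}.  Section~\ref{sf} restates the result for
Schur functions and extends it to Jack polynomials.  The last section
deals with the spacing of the roots and with infinite sequences.

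\section{A minimum principle}
\label{minp}

We will need to know that a certain average of a product of linear
polynomials is not zero.  The plan is to reach the average as the limit
of a heat flow, and to show that the minimum modulus over a suitable real
region cannot decrease along the way.  Semigroups preserving zero-free
regions appear in the work of Borcea, Br\"and\'en and Liggett~\cite{bbl},
and Lorentzian geometry appears in the Lee--Yang theory of vector
spins~\cite{ls}.  We will not need any results from those papers.

For $w=(w_1,w_2,w_3)\in\bbR^3$, let
$$
Q(w)=w_1w_2+w_3^2
\qquad\text{and}\qquad
\Omega=\{w\in\bbR^3: Q(w)\le1\}.
$$
The form $Q$ has signature $(+,+,-)$.  Denote its bilinear form by
$\langle\cdot,\cdot\rangle$ and its Gram matrix by $J$.  Note that
$\Omega$ is star-shaped about the origin, and that a line $w+\bbR v$ can
lie in $\Omega$ only if $Q(v)\le0$.  Fix a real number $\theta\ge1/2$ and
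define operators on $\bbC[w_1,w_2,w_3]$ by
$$
\square=4\pa_1\pa_2+\pa_3^2,\qquad
N=w_1\pa_1+w_2\pa_2+w_3\pa_3,\qquad
A=\square-N(N+2\theta-1).
$$
Let $\pa_v$ be the derivative in the constant direction $v$.  Then the
value of $AG$ at a given point $w$ is
\begin{equation}
\label{Aw}
(AG)(w)=\bigl((\square-\pa_w^2-2\theta\,\pa_w)G\bigr)(w).
\end{equation}

Call a polynomial $G\in\bbC[w_1,w_2,w_3]$ of degree $n\ge1$
{\it admissible\/} if
\begin{enumerate}
\item[(A1)] $G$ has no zero in $\Omega$;
\item[(A2)] its homogeneous part of degree $n$, written $G^{\rm top}$,
is nonzero at every real $v\ne0$ with $Q(v)\le0$; and
\item[(A3)] for each line $w+\bbR v\subset\Omega$, the roots of
$\zeta\mapsto G(w+\zeta v)$ all lie on the same side of the real axis.
\end{enumerate}
By (A1) and (A2), the polynomial in (A3) has degree exactly $n$ and no
real root.

\begin{lem}
\label{min:le}
Let $G$ be admissible, and suppose the minimum of $|G|$ on $\Omega$ is
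attained at $w$.  Then $\re\bigl((AG)(w)/G(w)\bigr)\ge0$.
\end{lem}

\begin{proof}
Scale so that $G(w)=1$.  All derivatives of $G$ below are evaluated at
$w$.  Define a real linear functional on $\bbR^3$ by
$\xi(v)=\im\pa_vG$.  We begin with three observations.

(i) {\it If $v\ne0$ and $w+\bbR v\subset\Omega$, then $\xi(v)\ne0$ and
$\re\pa_v^2G\le0$.}  Write $G(w+\zeta v)=\prod_{l=1}^n(1+\tau_l\zeta)$.
By (A3), the numbers $\im\tau_l$ are nonzero and have a common sign, so
$\xi(v)=\sum\im\tau_l\ne0$.  Minimality gives $\sum\re\tau_l=0$.  Since
$\pa_v^2G=(\sum\tau_l)^2-\sum\tau_l^2$, we get
$$
\re\pa_v^2G=-\Bigl(\sum\im\tau_l\Bigr)^2+\sum(\im\tau_l)^2
-\sum(\re\tau_l)^2\le0.
$$

(ii) {\it If $\phi:(-\epsilon,\epsilon)\to\Omega$ is smooth, with
$\phi(0)=w$ and $\xi(\phi'(0))=0$, then $\re\,(G\circ\phi)''(0)\ge0$.}
Put $h=G\circ\phi$.  The real part of $h'(0)$ vanishes by minimality, and
the imaginary part by assumption.  So $2\re h''(0)=(|h|^2)''(0)\ge0$.

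(iii) {\it We have $\re\pa_wG\le0$.}  This holds because $sw\in\Omega$
for $0\le s\le1$.

We will also use the following fact from linear algebra.  If a
nondegenerate quadratic form $B$ has Gram matrix $K$, then
$\sum_{i,j}(K^{-1})_{ij}\pa_i\pa_j=\sum_e\pa_e^2/B(e)$, where $e$ runs
over any $B$-orthogonal basis.  For $B=Q$ this operator is $\square$.

Suppose first that $\kappa=1-Q(w)$ is positive, and let
$$
B(v)=Q(v)+\langle w,v\rangle^2/\kappa.
$$
Direct multiplication shows that the Gram matrix $J+Jww^TJ/\kappa$ of $B$
has inverse $J^{-1}-ww^T$.  So the operator attached to $B$ is
$\square-\pa_w^2$.  Moreover, $B$ is nondegenerate for every $w$ in the
connected set $\{Q<1\}$ and equals $Q$ at $w=0$, so it has signature
$(+,+,-)$.  The identity
$$
1-Q(w+\zeta v)=\kappa\bigl(1-\zeta\langle w,v\rangle/\kappa\bigr)^2
-\zeta^2B(v)
$$
shows that $w+\bbR v\subset\Omega$ whenever $B(v)\le0$.  Hence, by~(i),
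$\ker\xi$ is a plane on which $B$ is positive definite.  Choose a
$B$-orthogonal basis $e,e',v$ with $e,e'\in\ker\xi$, $B(e)=B(e')=1$ and
$B(v)=-1$.  Then~\eqref{Aw} reads
$$
(AG)(w)=\pa_e^2G+\pa_{e'}^2G+(-\pa_v^2G)+(-2\theta\,\pa_wG).
$$
The first two terms have nonnegative real part by (ii), applied to short
line segments through the interior point $w$.  The other two do by (i)
and (iii).

Now suppose that $Q(w)=1$.  On the plane
$w^\perp=\{v:\langle w,v\rangle=0\}$ the form $Q$ has signature $(+,-)$.
If $v\in w^\perp$ and $Q(v)\le0$, then $Q(w+\zeta v)=1+\zeta^2Q(v)\le1$
for all real $\zeta$.  So by~(i), $w^\perp\cap\ker\xi$ is spanned by a
vector $e$ with $Q(e)=1$.  Choose $v\in w^\perp$ orthogonal to $e$ with
$Q(v)=-1$.  Then $\square=\pa_w^2+\pa_e^2-\pa_v^2$, and
$$
(AG)(w)=(\pa_e^2G-\pa_wG)+(-\pa_v^2G)+\bigl(-(2\theta-1)\pa_wG\bigr).
$$
The first term has nonnegative real part by (ii), applied to the curve
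$\phi(s)=w\cos s+e\sin s$, on which $Q=1$.  The second does by (i), and
the third by (iii) and $\theta\ge1/2$.
\end{proof}

Next we find the limit of the flow $e^{tA}$.  Let $\nu$ be the
probability measure on $[-1,1]$ with density proportional to
$(1-r^2)^{\theta-1}$.  Define a linear functional $\Lambda$ on
$\bbC[w_1,w_2,w_3]$ by
\begin{equation}
\label{Lam}
\Lambda\bigl(w_1^mw_2^{m'}g(w_3)\bigr)
=\delta_{m,m'}\,\frac{m!}{(\theta)_m}\int_{-1}^1(1-r^2)^mg(r)\,d\nu(r).
\end{equation}
On the monomials $X_{m,l}=(w_1w_2)^mw_3^{2l}$, the beta integral gives
$$
\Lambda(X_{m,l})=\frac{m!\,(1/2)_l}{(\theta+1/2)_{m+l}}.
$$
In particular, $\Lambda(1)=1$.  Since
$\square X_{m,l}=4m^2X_{m-1,l}+2l(2l-1)X_{m,l-1}$, we find
$$
\Lambda(\square X_{m,l})=(2m+2l)(2m+2l+2\theta-1)\,\Lambda(X_{m,l}),
$$
that is, $\Lambda(AX_{m,l})=0$.  The remaining monomials span an
$A$-invariant subspace on which $\Lambda$ vanishes.  Therefore
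$\Lambda\circ A=0$.

The space $V_n$ of polynomials of degree at most $n$ is thus the direct
sum of the $A$-invariant subspaces $\bbC$ and $V_n\cap\ker\Lambda$.  The
operator $A$ is triangular with respect to degree, with diagonal entry
$-m(m+2\theta-1)$ in degree $m$.  So it kills constants, and its
eigenvalues on $V_n\cap\ker\Lambda$ are negative.  It follows that
\begin{equation}
\label{limit}
\lim_{t\to\infty}e^{tA}G=\Lambda(G)\qquad\text{for all }G\in V_n.
\end{equation}

\begin{prop}
\label{avg:pr}
If $G$ is admissible, then $|\Lambda(G)|\ge\min_\Omega|G|>0$.
\end{prop}

\begin{proof}
Let $n=\deg G$ and $G_t=e^{tA}G$.  Then
$G_t^{\rm top}=e^{-tn(n+2\theta-1)}G^{\rm top}$, so every $G_t$ satisfies
(A2).  On the Euclidean unit sphere, $|G^{\rm top}|$ is bounded away from
zero on a neighborhood of the compact set where $Q\le0$.  Also
$Q(w/\|w\|)\le\|w\|^{-2}$ for nonzero $w\in\Omega$.  Hence
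$|G_t(w)|\to\infty$ as $w\to\infty$ in $\Omega$, uniformly for $t$ in
bounded intervals.  So $M(t)=\min_\Omega|G_t|$ exists and is continuous,
and $M(0)>0$ by (A1).

Fix $\epsilon>0$ and $0<c<M(0)$.  We claim that $e^{\epsilon t}M(t)>c$
for all $t\ge0$.  If not, there is a least $t_0>0$ with
$e^{\epsilon t_0}M(t_0)=c$.  For $0\le t\le t_0$, the polynomial $G_t$
has no zero in $\Omega$.  Its restriction to a fixed line in $\Omega$ has
degree $n$ throughout, so the roots move continuously and never meet the
real axis.  Thus $G_{t_0}$ is admissible.  Let $w$ minimize $|G_{t_0}|$
on $\Omega$.  The function $e^{\epsilon t}|G_t(w)|$ exceeds $c$ for
$t<t_0$ and equals $c$ at $t_0$, so its logarithmic derivative at $t_0$
is at most $0$.  But by Lemma~\ref{min:le} this derivative is
$$
\epsilon+\re\frac{(AG_{t_0})(w)}{G_{t_0}(w)}\ge\epsilon,
$$
a contradiction.

Letting $\epsilon\to0$ and $c\to M(0)$ gives $|G_t(0)|\ge M(t)\ge M(0)$
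for all $t\ge0$.  Now apply~\eqref{limit}.
\end{proof}

\section{Stable polynomials and the Ewens measure}
\label{ewens}

Let $\bbH$ be the open upper half-plane.  A polynomial is {\it stable\/}
if it is nonzero whenever all its variables lie in $\bbH$.  It is
{\it multiaffine\/} if it has degree at most one in each variable.  The
multiaffine polynomials in $z_1,\ldots,z_n$ have a basis consisting of
the monomials $z^S=\prod_{i\in S}z_i$, where
$S\subseteq[n]=\{1,\ldots,n\}$.  We will use the following part of the
Borcea--Br\"and\'en characterization of stability preservers.

\begin{thm}[{\cite[Theorem 1.1]{bb}}]
\label{bb:th}
Let $\mathsf T$ be a linear operator on the multiaffine polynomials in
$\bbC[z_1,\ldots,z_n]$.  If $\mathsf T\prod_{i=1}^n(z_i+u_i)$ is stable
in the $2n$ variables $z_i,u_i$, then $\mathsf T$ sends each stable
multiaffine polynomial to a stable polynomial or to zero.\qed
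\end{thm}

For $\theta>0$, the {\it Ewens measure\/} on $\mathfrak S_n$ gives a
permutation $\sigma$ with $\cyc\sigma$ cycles the probability
$\theta^{\cyc\sigma}/(\theta)_n$.  The corresponding averaging operator
on multiaffine polynomials is
$$
\sS_\theta F=\frac1{(\theta)_n}\sum_{\sigma\in\mathfrak S_n}
\theta^{\cyc\sigma}F(z_{\sigma(1)},\ldots,z_{\sigma(n)}).
$$
So $\sS_1$ is ordinary symmetrization.  The fact that $\sS_1$ preserves
stability is a form of the Grace--Walsh--Szeg\H{o} theorem.  Other
elements of the group algebra with this property correspond to Ruelle's
Grace-like polynomials; see~\cite{rue} and~\cite{bw}.

To compute the matrix of $\sS_\theta$, take $k$-subsets $S,T$ of $[n]$
and put $m=|S\setminus T|$.  We need the sum of $\theta^{\cyc\sigma}$
over all $\sigma$ with $\sigma(S)=T$.  Suppose first that $S$ and $T$ are
complementary.  Then $\sigma$ amounts to a bijection $S\to T$ together
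with the permutation $\sigma^2|_S$, and the latter has as many cycles as
$\sigma$.  So the sum is $m!\,(\theta)_m$.  The general case is reached
by adjoining elements one at a time.  A new element belonging to both $S$
and $T$ is either a fixed point or is inserted in a cycle directly after
an old element of $S$.  This multiplies the sum by $\theta$ plus the old
size of $S$.  A new element belonging to neither set behaves in the same
way, with the complement of $S$ in place of $S$.  The sum is therefore
$$
m!\,(\theta)_m\cdot\frac{(\theta)_k}{(\theta)_m}\cdot
\frac{(\theta)_{n-k}}{(\theta)_m},
$$
and we have proved the following.

\begin{lem}
\label{matrix:le}
Define a linear operator $\sR_\theta$ by
$$
\sR_\theta z^S=\sum_{|T|=|S|}
\frac{|S\setminus T|!}{(\theta)_{|S\setminus T|}}\,z^T.
$$
On homogeneous multiaffine polynomials of degree $k$,
$$
\sS_\theta=\frac{(\theta)_k(\theta)_{n-k}}{(\theta)_n}\,\sR_\theta.
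$$
\end{lem}

\begin{thm}
\label{ewens:th}
Let $\theta\ge1/2$.  Then
$$
\sum_{\sigma\in\mathfrak S_n}\theta^{\cyc\sigma}
\prod_{i=1}^n(z_{\sigma(i)}+u_i)
$$
is stable.  Consequently, $\sS_\theta$ sends each stable multiaffine
polynomial to a stable polynomial or to zero.
\end{thm}

\begin{proof}
Let
$$
\ell_{z,u}(w)=(1+w_3)z+w_1+u\,(w_2z+1-w_3)
\qquad\text{and}\qquad
G=\prod_{i=1}^n\ell_{z_i,u_i}.
$$
The coefficient of $z^Tu^{[n]\setminus S}$ in $G$ is
$$
w_1^{|S\setminus T|}\,w_2^{|T\setminus S|}\,
(1+w_3)^{|S\cap T|}\,(1-w_3)^{n-|S\cup T|}.
$$
By~\eqref{Lam}, $\Lambda$ sends this to zero unless $|S|=|T|$.  If
$|S|=|T|=k$ and $|S\setminus T|=m$, then $\Lambda$ sends it to
$$
\frac{m!}{(\theta)_m}\int_{-1}^1(1+r)^k(1-r)^{n-k}\,d\nu(r)
=\frac{m!}{(\theta)_m}\cdot\frac{2^n(\theta)_k(\theta)_{n-k}}{(2\theta)_n}.
$$
Comparison with Lemma~\ref{matrix:le} gives
$$
\sS_\theta\prod_{i=1}^n(z_i+u_i)
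=\frac{(2\theta)_n}{2^n(\theta)_n}\,\Lambda(G).
$$
By Proposition~\ref{avg:pr} and Theorem~\ref{bb:th}, it remains to show
that $G$ is admissible when all the $z_i$ and $u_i$ lie in $\bbH$.

Let $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ be a
nonzero real matrix with nonnegative determinant, and let $z,u\in\bbH$.
Then
\begin{equation}
\label{mob}
az+b+u(cz+e)\ne0.
\end{equation}
This is clear if $c=e=0$.  Otherwise $cz+e\ne0$ and $(az+b)/(cz+e)$ has
nonnegative imaginary part, so it differs from $-u$.  Apply~\eqref{mob}
to the matrices
$$
\begin{pmatrix}1+w_3&w_1\\w_2&1-w_3\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}v_3&v_1\\v_2&-v_3\end{pmatrix},
$$
whose determinants are $1-Q(w)$ and $-Q(v)$.  We see that each
$\ell_{z,u}$ satisfies (A1) and (A2), and hence so does $G$.

Finally, fix a line $w+\bbR v\subset\Omega$.  The only root of
$\zeta\mapsto\ell_{z,u}(w+\zeta v)$ is
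$-\ell_{z,u}(w)/\ell_{z,u}^{\rm top}(v)$.  It is never real, and it
depends continuously on the point $(z,u)$ of the connected set $\bbH^2$.
So it lies on the same side of the real axis for all $(z,u)$.  This
proves (A3) for $G$.
\end{proof}

\section{Toeplitz determinants}
\label{toep}

We now express $\cL_d$ through the operators $\sS_\theta$.  We carry
along a parameter $\alpha>0$ for use in Section~\ref{sf}; only $\alpha=1$
is needed for Theorem~\ref{main}.

Let $y_1,\ldots,y_d$ be random points of the unit circle whose joint
density is proportional to
\begin{equation}
\label{cbe}
\prod_{i<j}|y_i-y_j|^{2\alpha}.
\end{equation}
Given positive numbers $\rho_1,\ldots,\rho_n$, write
$f(x)=\prod_i(1+\rho_ix)=\sum_ka_kx^k$ and define
\begin{equation}
\label{bal}
b_k^{(\alpha)}=\bbE\bigl[(y_1\cdots y_d)^{-k}f(y_1)\cdots f(y_d)\bigr].
\end{equation}
When $\alpha=1$, the density with respect to the uniform probability
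measure on the torus is $|\det(y_i^{j-1})|^2/d!$.  Expanding the
determinant and its conjugate gives Heine's classical formula
\begin{equation}
\label{heine}
b_k^{(1)}=\det(a_{k+j-i})_{1\le i,j\le d}=b_k.
\end{equation}

Killip and Nenciu showed how to generate the distribution~\eqref{cbe}
from independent random variables.  For $0\le j\le d-2$, put
$$
\theta_j=1+\alpha(d-1-j).
$$

\begin{thm}[{\cite[Theorem 1 and Section 2]{kn}}]
\label{kn:th}
Let $\gamma_0,\ldots,\gamma_{d-1}$ be independent.  Suppose
$\gamma_{d-1}$ is uniform on the unit circle and, for $j\le d-2$, that
$\gamma_j$ has density proportional to $(1-|\gamma|^2)^{\theta_j-2}$ on
the unit disk.  Define polynomials by $\Phi_0=\Phi_0^*=1$ and
$$
\Phi_{j+1}(x)=x\Phi_j(x)+\bar\gamma_j\Phi_j^*(x),\qquad
\Phi_{j+1}^*(x)=\Phi_j^*(x)+\gamma_jx\Phi_j(x).
$$
Then the roots of $\Phi_d$, in random order, have the
distribution~\eqref{cbe}.\qed
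\end{thm}

In the notation of~\cite{kn}, $\beta=2\alpha$, the Verblunsky parameters
are the $-\gamma_j$, and $\Phi_d$ is the characteristic polynomial of the
matrix model.  This recursion has been used before to average
characteristic polynomials; see~\cite{kn} and~\cite{vv}.  What matters
here is that each step of it is a rescaled Ewens average.  Let $\sD$ be
the substitution $z_i\mapsto\rho_iz_i$, $1\le i\le n$, and put
$$
H_k^{(\alpha)}=\prod_{j=0}^{d-1}
\frac{(1+j\alpha)_n}{(1+j\alpha)_k\,(1+j\alpha)_{n-k}}.
$$
The factor with $j=0$ is $\binom nk$, and $H_k^{(1)}$ is the number $H_k$
of~\eqref{H}.

\begin{prop}
\label{transfer:pr}
Let
$$
F=(\sD\sS_{\theta_{d-2}})\cdots(\sD\sS_{\theta_1})(\sD\sS_{\theta_0})
\prod_{i=1}^n(1+\rho_iz_i),
$$
where no operator is applied if $d=1$.  Then
\begin{equation}
\label{transfer}
\sum_{k=0}^n\binom nk\frac{b_k^{(\alpha)}}{H_k^{(\alpha)}}\,x^k
=F(x,\ldots,x),
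\end{equation}
and this polynomial is real-rooted.
\end{prop}

\begin{proof}
By induction, $\Phi_j$ is monic of degree $j$ and
$\Phi_j^*(x)=x^j\overline{\Phi_j(1/\bar x)}$.  The
distribution~\eqref{cbe} is unchanged when every $y_i$ is replaced by
$-\bar y_i$.  So by Theorem~\ref{kn:th} we may take the $y_i$ to be
defined by $\Phi_d^*(x)=\prod_{i=1}^d(1+y_ix)$.  Then
$y_1\cdots y_d=\gamma_{d-1}$, and
\begin{equation}
\label{swap}
f(y_1)\cdots f(y_d)=\prod_{i=1}^n\Phi_d^*(\rho_i)
=\prod_{i=1}^n\bigl(\Phi_{d-1}^*(\rho_i)
+\gamma_{d-1}\rho_i\Phi_{d-1}(\rho_i)\bigr).
\end{equation}
For $0\le j\le d-1$, define the multiaffine polynomial
$$
F_j(z_1,\ldots,z_n)=\bbE\prod_{i=1}^n
\bigl(\Phi_j^*(\rho_i)+z_i\rho_i\Phi_j(\rho_i)\bigr).
$$
The variable $\gamma_{d-1}$ is uniform on the circle and independent of
$\Phi_{d-1}$.  So \eqref{bal} and \eqref{swap} show that $b_k^{(\alpha)}$
is the coefficient of $x^k$ in $F_{d-1}(x,\ldots,x)$.

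We have $F_0=\prod_i(1+\rho_iz_i)$.  For $j\le d-2$, the recursion gives
$$
\Phi_{j+1}^*(\rho_i)+z_i\rho_i\Phi_{j+1}(\rho_i)
=\Phi_j^*(\rho_i)\,(1+\bar\gamma_j\rho_iz_i)
+\rho_i\Phi_j(\rho_i)\,(\gamma_j+\rho_iz_i).
$$
Since $\gamma_j$ is independent of $\Phi_j$, we obtain $F_{j+1}$ from
$F_j$ by applying first the linear map
$$
z^S\longmapsto\bbE\prod_{i\in S}(\gamma_j+z_i)
\prod_{i\notin S}(1+\bar\gamma_jz_i)
=\sum_T\bbE\Bigl[\gamma_j^{|S\setminus T|}\,
\bar\gamma_j^{\,|T\setminus S|}\Bigr]z^T
$$
and then $\sD$.  Rotation invariance and the beta integral give
$\bbE[\gamma_j^m\bar\gamma_j^{\,m'}]=\delta_{m,m'}\,m!/(\theta_j)_m$.
So the displayed map is $\sR_{\theta_j}$, and
$F_{j+1}=\sD\sR_{\theta_j}F_j$.

All these operators preserve the grading by degree.  By
Lemma~\ref{matrix:le}, the degree $k$ part of $F$ is that of $F_{d-1}$
multiplied by
$$
\prod_{j=0}^{d-2}\frac{(\theta_j)_k(\theta_j)_{n-k}}{(\theta_j)_n}
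=\binom nk\Big/H_k^{(\alpha)}.
$$
This proves~\eqref{transfer}.

Because the $\rho_i$ are positive, $\prod_i(1+\rho_iz_i)$ is stable and
$\sD$ preserves stability.  Each $\theta_j$ exceeds $1$, so
Theorem~\ref{ewens:th} applies to $\sS_{\theta_j}$.  The constant term is
$1$ at every stage, so the zero polynomial never occurs, and $F$ is
stable.  Thus $F(x,\ldots,x)$ has no root in $\bbH$.  Since its
coefficients are real, all its roots are real.
\end{proof}

If every $\rho_i$ is $1$, then $F=\prod_i(1+z_i)$, and~\eqref{transfer}
gives
\begin{equation}
\label{ones}
b_k^{(\alpha)}=H_k^{(\alpha)}\qquad\text{when }f=(1+x)^n.
\end{equation}
For $\alpha=1$ this confirms that $\cL_d$ sends row $n$ of Pascal's
triangle to $(H_k)$.

To finish, we recall two classical facts; see~\cite[Chapter 5]{rs}.  The
first is the {\it Schur--Szeg\H{o} composition theorem}.  If
$\sum_{k=0}^n\binom nk\lambda_kx^k$ is real-rooted and all
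$\lambda_k\ge0$, then the linear map $x^k\mapsto\lambda_kx^k$ preserves
real-rootedness of real polynomials of degree at most $n$.  The second is
{\it Laguerre's theorem\/} that, for $j>0$, the linear map
$x^k\mapsto x^k/(j)_k$ preserves real-rootedness.  By reversing
coefficients, so does $x^k\mapsto x^k/(j)_{n-k}$ in degree at most $n$.

\begin{proof}[Proof of Theorem~\ref{main}]
If $p[a_k]=\prod_{i=1}^n(1+\rho_ix)$ with all $\rho_i>0$, then (a) is
Proposition~\ref{transfer:pr} with $\alpha=1$, in view of~\eqref{heine}.
Positive multiples of such sequences are dense in $\cP_n$.  Each $b_k$ is
a homogeneous polynomial of degree $d$ in $a_0,\ldots,a_n$, and the
real-rooted polynomials of degree at most $n$ form a closed set.  So (a)
holds on all of $\cP_n$.  The same limit shows that $b_k\ge0$, since $F$
has nonnegative coefficients.

By (a) and the Schur--Szeg\H{o} theorem, the map
$x^k\mapsto(b_k/H_k)x^k$ preserves real-rootedness in degree at most $n$.
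Applying it to $\sum_kc_kH_kx^k$ proves~(b).

By~\eqref{H}, a constant multiple of $\sum_kH_kx^k$ is obtained from
$(1+x)^n$ by applying the two maps from Laguerre's theorem for each of
$j=2,\ldots,d$.  So it is real-rooted, and (c) is the case $c_k=1$
of~(b).
\end{proof}

Part (c) can be iterated, with a different $d$ at each step.  It follows
from a theorem of Yu~\cite{yu}, as noted in~\cite[Section 7]{ms}, that
$\binom{n+mu}{mv}_{m\ge0}$ has a real-rooted generating polynomial for
all integers $n\ge0$ and $0\le u<v$.  So we get the following extension
of infinite log-concavity.

\begin{cor}
Let $n\ge0$ and $0\le u<v$ be integers, and let $d_1,\ldots,d_r$ be any
positive integers.  Applying $\cL_{d_r}\cdots\cL_{d_1}$ to
$\binom{n+mu}{mv}_{m\ge0}$ gives a nonnegative sequence with a
real-rooted generating polynomial.\qed
\end{cor}

The theorem of McNamara and Sagan is the nonnegativity assertion for
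$u=0$, $v=1$, $n\le1450$ and $d_1=\cdots=d_r=2$.

There is also a matrix version.  A nonnegative sequence $a_0,\ldots,a_n$
lies in $\cP_n$ exactly when $(a_{j-i})_{i,j\ge0}$ is {\it totally
nonnegative}, meaning that it has no negative minor~\cite{asw}.  The
adjacent $d\times d$ minor with upper left corner $(i,j)$ is $b_{j-i}$.
So Theorem~\ref{main}(c) answers Question~4 of~\cite{fis} as well.

\begin{cor}
If the Toeplitz matrix of a finite sequence is totally nonnegative, then
so is the matrix of its adjacent $d\times d$ minors, for every $d$.\qed
\end{cor}

\section{Symmetric functions}
\label{sf}

We follow the notation of Macdonald~\cite{mac}.  If
$p[a_k]=\prod_i(1+\rho_ix)$, then $a_k=e_k(\rho)$.  By the dual
Jacobi--Trudi identity, $b_k$ is the Schur function $s_{(d^k)}(\rho)$ of
the rectangle with $k$ rows of length $d$.  So Theorem~\ref{main} is a
statement about rectangular Schur functions.  These are the case
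$\alpha=1$ of the Jack polynomials $P^{(\alpha)}_{(d^k)}$, and the result
holds for the whole family.

\begin{thm}
Let $\alpha>0$ and $d\ge1$, and let $\rho=(\rho_1,\ldots,\rho_n)$ have
nonnegative entries.  Then both
$$
\sum_{k=0}^n\binom nk
\frac{P^{(\alpha)}_{(d^k)}(\rho)}{P^{(\alpha)}_{(d^k)}(1^n)}\,x^k
\qquad\text{and}\qquad
\sum_{k=0}^nP^{(\alpha)}_{(d^k)}(\rho)\,x^k
$$
are real-rooted.
\end{thm}

\begin{proof}
By continuity we may assume that all $\rho_i>0$.  The evaluation
of~\eqref{bal} as a Jack polynomial is known (see Matsumoto~\cite{mat}),
and we recall the argument.  By~\cite[VI.5 and VI.10]{mac},
$$
\prod_{i=1}^n\prod_{j=1}^d(1+\rho_iy_j)
=\sum_\lambda P_\lambda^{(\alpha)}(\rho)\,P_{\lambda'}^{(1/\alpha)}(y),
$$
the polynomials $P^{(1/\alpha)}_\mu(y_1,\ldots,y_d)$ are orthogonal for
the weight~\eqref{cbe}, and
$P^{(1/\alpha)}_{(k^d)}(y)=(y_1\cdots y_d)^k$.  So only $\lambda=(d^k)$
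contributes to~\eqref{bal}, and
$b_k^{(\alpha)}=P^{(\alpha)}_{(d^k)}(\rho)$.  By~\eqref{ones},
$H_k^{(\alpha)}=P^{(\alpha)}_{(d^k)}(1^n)$.  The first assertion is now
Proposition~\ref{transfer:pr}.  The second follows on applying the two
maps from Laguerre's theorem with the parameters
$1+\alpha,\ldots,1+(d-1)\alpha$.
\end{proof}

\section{Spacing of roots and infinite sequences}
\label{last}

We close with two consequences of Theorem~\ref{main}(a) which go beyond
Conjecture~\ref{fisk:con}.

Suppose $g$ has degree $n\ge2$ and roots $-t_1,\ldots,-t_n$, where
$0<t_1\le\cdots\le t_n$.  Its {\it logarithmic mesh\/} is
$\lmesh g=\min_it_{i+1}/t_i$.  If a linear map
$\mathsf T:x^k\mapsto\lambda_kx^k$ with all $\lambda_k>0$ preserves
real-rootedness in degree at most $n$, then
\begin{equation}
\label{mesh}
\lmesh\mathsf Tg\ge\lmesh g.
\end{equation}
This observation appears in work of Katkova, Shapiro and
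Vishnyakova~\cite{ksv}, and the proof is short.  For $s>1$, we have
$\lmesh g\ge s$ exactly when the roots of $g(x)$ and $g(sx)$ weakly
interlace.  By the Hermite--Kakeya--Obreschkoff
theorem~\cite[Section 6.3]{rs}, this happens exactly when every real
linear combination of $g(x)$ and $g(sx)$ is real-rooted.  That property
passes to $\mathsf Tg$, because $\mathsf T$ commutes with the
substitution $x\mapsto sx$.

\begin{prop}
Let $n,d\ge2$, and let $(a_k)\in\cP_n$ have $a_0a_n>0$.  Then
$$
\lmesh p[\cL_d(a_k)]\ \ge\ \lmesh p[H_k]\ >\ 1.
$$
In particular, the roots of $p[\cL_d(a_k)]$ are simple.  The first
inequality is an equality for row $n$ of Pascal's triangle.
\end{prop}

\begin{proof}
By Theorem~\ref{main}(c), $p[b_k]$ has $n$ negative roots, so all
$b_k>0$.  The first inequality is~\eqref{mesh} with $\lambda_k=b_k/H_k$.
When $d=2$, we have $p[H_k]={}_2F_1(-n,-n-1;2;x)$.  This solves the
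hypergeometric equation, which has order two and no singular point on the
negative axis, so its roots are simple.  For $d>2$, the polynomial
$p[H_k]$ is obtained from this one by the maps in Laguerre's theorem, up
to a constant factor, and~\eqref{mesh} applies again.
\end{proof}

For infinite sequences, total nonnegativity of the Toeplitz matrix is not
preserved even by $\cL_2$~\cite{bc}.  But our result does extend to the
Laguerre--P\'olya class $\LP$, which consists of the locally uniform
limits of real-rooted polynomials with nonnegative coefficients.  For
$d=2$, the first assertion below is due to Br\"and\'en~\cite{bra:iter}.

\begin{prop}
Suppose $\sum_{k\ge0}a_kx^k\in\LP$, and let $(b_k)=\cL_d(a_k)$ with
$d\ge2$.  Then
$$
\sum_{k\ge0}b_kx^k\in\LP
\qquad\text{and}\qquad
\sum_{k\ge0}(2)_k(3)_k\cdots(d)_k\,b_kx^k\in\LP.
$$
\end{prop}

\begin{proof}
We may assume that the series is nonzero, with lowest term $a_mx^m$.  It
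has the form $a_mx^me^{cx}\prod_i(1+\rho_ix)$, where $c,\rho_i\ge0$ and
$\sum\rho_i<\infty$; see~\cite{bra:iter}.  So for $n\ge m$ we can choose
sequences in $\cP_n$ whose first nonzero term is $a_m$, in position $m$,
and which converge termwise to $(a_k)$.  Let $(b_{n,k})_{k\ge0}$ be their
images under $\cL_d$.  By Theorem~\ref{main}, with $x$ replaced by
$n^{d-1}x$ in part~(a), the polynomials
$$
\sum_kb_{n,k}x^k
\qquad\text{and}\qquad
\sum_k\Biggl(\prod_{j=2}^d\frac{(j)_k\,(j)_{n-k}\,n^k}{(j)_n}\Biggr)
b_{n,k}x^k
$$
are real-rooted with nonnegative coefficients.  As $n\to\infty$ they
converge coefficientwise to the two series in the statement, and their
lowest coefficients have positive limits.  Any real-rooted polynomial
$g=\sum_{k\ge m}g_kx^k$ with all $g_k\ge0$ and $g_m>0$ satisfies
$|g(x)|\le g_m|x|^m\exp(|x|\,g_{m+1}/g_m)$, as one sees by factoring it.
So both families are locally bounded, and the convergence is locally
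uniform.
\end{proof}

Our arguments concern nonnegative numerical values of the $\rho_i$.  They
do not address the coefficientwise $q$-analogues conjectured
in~\cite[Section 5]{ms}.

\end{document}
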